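\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\D}{\mathcal D}
\newcommand{\B}{\mathcal B}
\newcommand{\Risk}{\mathcal R}
\newcommand{\eps}{\varepsilon}
\newcommand{\bl}{\boldsymbol\lambda}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{\textbf{Cycle Spinning Beyond Saturation:}\\[3pt]
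\Large\textbf{Exact Convergence Rates for\\ Translation-Invariant Wavelet Thresholding}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Cycle spinning averages a wavelet thresholding estimator over all shifts of the dyadic lattice. Convexity shows that the average is no worse than a randomly shifted estimator. We show that it can converge polynomially faster, and we compute its exact rate on one-dimensional Besov balls. Let the wavelet have $N$ vanishing moments and the signal have smoothness $s>N$. On one lattice, no coordinatewise rule beats $n^{-2N/(2N+1)}$. After averaging, soft thresholding with one optimally chosen threshold has rate $n^{-2\sigma/(2\sigma+1)}$, where $\sigma=N+(s-N)/(2s+1)$. Hard thresholding with one threshold has no such gain. We also determine the best rate over all level-dependent thresholds, up to a logarithm in one boundary case. It has three regimes and can be attained adaptively. In the first regime, cycle spinning is polynomially faster than both single-lattice thresholding and every linear estimator. The upper bounds rest on a cancellation: at each scale, the averaged shrinkage bias is controlled by the oscillation of the wavelet transform rather than by its size. For Haar and $s=2$, one threshold improves the exponent from $2/3$ to $12/17$, also for signals with jumps.
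\end{abstract}

\noindent\textbf{Keywords:} cycle spinning; wavelet thresholding; random dyadic lattices; saturation; Besov spaces\\
\textbf{MSC 2020:} 62G08, 62G20, 42C40 (primary); 41A40, 41A46 (secondary)

\tableofcontents

\section{Introduction}\label{sec:intro}

\paragraph{Wavelet thresholding.}
Donoho and Johnstone [DJ94] estimate a function by expanding the noisy data in an orthonormal wavelet basis and setting the small coefficients to zero. The output depends on the position of the dyadic lattice. Coifman and Donoho [CD95] proposed to average the outputs over all positions. This procedure, called cycle spinning or translation-invariant denoising, is now a standard part of wavelet methods, and its numerical advantage is well documented [CD95, BGS99, JS05].

\paragraph{The estimator.}
We observe $dY=f\,dx+\eps\,dW$ on the circle and put $n=\eps^{-2}$. Let $\hat f_{\beta,\lambda}$ be the estimator with threshold $\lambda$ on the lattice shifted by $\beta$. Its cycle-spun version is
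\[
\bar f_\lambda=\int_0^1\hat f_{\beta,\lambda}\,d\beta .
\]
We write $\bar f_{\bl}$ when level $j$ has its own threshold $\lambda_j$. Three questions arise.
\begin{enumerate}[label=(Q\arabic*),leftmargin=2.8em,nosep]
\item Can averaging improve the rate of convergence of thresholding, or only the constant?
\item Does the answer depend on the threshold rule?
\item What is the best rate when the thresholds may vary freely with the level?
\end{enumerate}

\paragraph{What is known.}
Jensen's inequality transfers risk bounds from the individual lattices to their average. If the wavelet has more than $s$ derivatives and vanishing moments, suitably tuned thresholding in one basis is already rate-minimax on Besov balls of smoothness $s$ [DJ98], so averaging cannot improve the rate. The questions therefore concern signals that are smoother than the wavelet. This is the usual situation for Haar.

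For \emph{linear} projections the effect of averaging is understood. It replaces the scaling function by its autocorrelation and doubles the approximation order [SB93, CD95]. The averaged shifted histogram [Sco85] is the simplest example. That argument needs a convolution operator, whereas the coefficients retained by a threshold depend on both the signal and the shift. To our knowledge, no improvement in rate has been proved for the nonlinear estimator.

\paragraph{Main results.}
The wavelet has exactly $N$ vanishing moments. Throughout,
\begin{equation}\label{eq:par}
s>N,\qquad \frac2{2s+1}<p\le\infty,\qquad
\bar p=\min(p,2),\qquad s'=s+\frac12-\frac1{\bar p}>0,\qquad \gamma=\frac2{2N+1}.
\end{equation}
Let $\B^s_p$ be a ball of $B^s_{p,\infty}$, and set
\[
\Risk(\hat f)=\sup_{f\in\B^s_p}\E\norm{\hat f-f}_2^2,\qquad
r_n(\sigma)=n^{-2\sigma/(2\sigma+1)}.
\]
The minimax rate is $r_n(s)$ and the best linear rate is $r_n(s')$ [DJ98]. On one lattice, every coordinatewise estimator has $\Risk\ge c\,r_n(N)$ (Proposition~\ref{prop:single}). Soft thresholding, firm thresholding and the garrote are \emph{regular} rules in the sense of Definition~\ref{def:rule}. We denote the universal threshold by $\lambda_U\asymp\eps\sqrt{\log n}$. Precise definitions are in Section~\ref{sec:setting}.

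\begin{theorem}[One threshold]\label{mt:A}
For a regular rule, uniformly in $\lambda_U\le\lambda\le1$,
\[
\Risk(\bar f_\lambda)\asymp\lambda^{4s/(2s+1)}+\eps^2\lambda^{-\gamma}.
\]
Moreover,
\[
\inf_{0\le\lambda\le\infty}\Risk(\bar f_\lambda)\asymp r_n(\sigma_1),\qquad
\sigma_1=N+\frac{s-N}{2s+1}.
\]
\end{theorem}
\noindent Thus the answer to (Q1) is positive for all parameters in \eqref{eq:par}. The optimal threshold is polynomially larger than the noise level. At $\lambda_U$, averaging still saves a factor $\log n$ (Corollary~\ref{cor:univ}).

\begin{theorem}[Discontinuous rules]\label{mt:B}
If the threshold rule has a jump, as hard thresholding does, then
\[
\inf_{0\le\lambda\le\infty}\Risk(\bar f_\lambda)\ge c\,r_n(N).
\]
\end{theorem}

\begin{theorem}[Level-dependent thresholds]\label{mt:C}
Define
\[
\sigma_*=\begin{cases}
N+\dfrac{\bar p}2\,(s-N),&\bar p\,(s-N)<1,\\[6pt]
\min(s',2N),&\bar p\,(s-N)\ge1.
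\end{cases}
\]
For every threshold rule, $\inf_{\bl}\Risk(\bar f_{\bl})\ge c\,r_n(\sigma_*)$. For a regular rule and $s'\ne2N$,
\[
\inf_{\bl}\Risk(\bar f_{\bl})\asymp r_n(\sigma_*).
\]
This rate is attained by keeping the coarsest levels intact and using one threshold, possibly infinite, on the others. For $s'=2N$ the upper bound holds with an additional factor $\log^2n$.
\end{theorem}

\noindent The three theorems are proved in Section~\ref{sec:rates}, together with an adaptive version of the last (Corollary~\ref{cor:adapt}). If $p<2$ and $p(s-N)<1$, then
\[
\sigma_*>N,\qquad \sigma_*-s'=\Big(1-\frac p2\Big)\Big(\frac1p-(s-N)\Big)>0 .
\]
In this range, neither thresholding alone nor linear smoothing alone reaches the rate of their combination. Table~\ref{tab} gives an example.

\begin{table}[ht]\centering\small
\begin{tabular}{lccccc}\toprule
& linear & one lattice & \multicolumn{2}{c}{cycle spinning} & minimax\\
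& & (at best) & one threshold & level-dependent &\\\midrule
$p=1/2$ & $1/2$ & $2/3$ & $12/17$ & $5/7$ & $4/5$\\
$p=1$ & $3/4$ & $2/3$ & $12/17$ & $3/4$ & $4/5$\\
$p\ge2$ & $4/5$ & $2/3$ & $12/17$ & $4/5$ & $4/5$\\\bottomrule
\end{tabular}
\caption{Exponents of $1/n$ for Haar, soft thresholding and $s=2$. The space in the first row contains the piecewise $C^2$ functions with finitely many jumps. The last row is the boundary case $s'=2N$.}\label{tab}
\end{table}

\paragraph{The mechanism.}
The proofs use three observations. (a) \emph{Constant shrinkage is invisible.} Soft thresholding removes the same amount from all large coefficients of one sign. On one lattice each of them costs $\lambda^2$. After averaging, these errors are convolved with a wavelet and cancel. A spline with $M$ knots then costs $O(M\lambda^2)$ per level, however many of its coefficients are large (Lemma~\ref{lem:key}). (b) \emph{The variance does not cancel.} Its first-order part is a sum of nonnegative terms, and a jump in the rule makes these terms large (Lemma~\ref{lem:varlow}). (c) \emph{The bias has a sign.} Its inner product with $f$ is also a sum of nonnegative terms, so one level cannot compensate for another (Lemma~\ref{lem:biaslow}).

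\paragraph{Related work.}
\emph{Cycle spinning.} The closest earlier work is [CD95]. Bruce--Gao--Stuetzle [BGS99] compare cycle spinning with subset selection by simulation. Liu--Moulin [LM03] bound the risk reduction from averaging over transformations, and Hel-Or--Ben-Artzi [HB20] study its dependence on the number of shifts. Haltmeier--Munk [HM12] calibrate thresholds for translation-invariant frames. Interpretations through scale spaces and total variation appear in [CL01, SWB04].

\emph{Random partitions.} Averages of histograms on data-independent random partitions have smaller bias than one histogram; see [Sco85] and, for random forests, [AG14, MGS20]. These estimators are linear in the responses.

\emph{Tools.} The splitting of Besov coefficients into large and small ones is standard in nonlinear approximation [DeV98]. Our variance lower bound is a Hilbert-space form of the Gaussian inequality of Cacoullos [Cac82]. When $\bar p(s-N)\ge1$, the upper bound in Theorem~\ref{mt:C} is the classical linear estimate, and the new statement is that no choice of thresholds improves it.

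\paragraph{Organization.}
Section~\ref{sec:setting} gives the definitions. Section~\ref{sec:single} treats one lattice. Sections~\ref{sec:upper} and~\ref{sec:lower} contain the upper and lower estimates for the average. Section~\ref{sec:rates} derives the rates, and Section~\ref{sec:disc} discusses their scope.

\section{Setting}\label{sec:setting}

Functions are real and defined on $\T=\R/\Z$, and $\norm\cdot$ is the $L^2(\T)$ norm. The data are $Y(g)=\ip fg+\eps W(g)$ for $g\in L^2$, where $W$ is an isonormal Gaussian process. The letter $Z$ denotes a standard normal variable, with density $\varphi$. Whenever a level $j$ is under discussion, $h=2^{-j}$.

\subsection{Wavelets and shifted lattices}
Let $\psi$ be a bounded orthonormal wavelet, supported in $[-L,L]$, that comes from a multiresolution analysis with a compactly supported scaling function. We assume
\[
\int z^k\psi(z)\,dz=0\quad(0\le k<N),\qquad \int z^N\psi(z)\,dz\ne0 .
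\]
Haar ($N=1$) and all Daubechies wavelets are included. For $j\ge0$ and $b\in\T$, let $\psi_{j,b}$ be the periodization of $h^{-1/2}\psi((\cdot-b)/h)$. Put $\D^\beta_j=\beta+2^{-j}\Z\subset\T$. For each $\beta$, the constant $1$ and the functions $\psi_{j,b}$, with $j\ge0$ and $b\in\D_j^\beta$, form an orthonormal basis [Dau92, Sec.~9.3].

Define
\begin{align*}
c_jf(b)&=\ip f{\psi_{j,b}}=h^{1/2}\int_\R f(b+hz)\psi(z)\,dz,\\
U_ju(x)&=h^{-1}\int_\T u(b)\psi_{j,b}(x)\,db=h^{-1/2}\int_\R u(x-hz)\psi(z)\,dz,
\end{align*}
and $\abs u_j=h^{-1/2}\norm u$. The average over $\beta$ of a sum over $\D_j^\beta$ is $h^{-1}$ times the integral over $\T$. Averaging the orthonormal expansion, and using Jensen's inequality for the last relation, we obtain
\begin{equation}\label{eq:frame}
f=\ip f1+\sum_jU_jc_jf,\qquad
\norm f^2=\ip f1^2+\sum_j\abs{c_jf}_j^2,\qquad
\Big\|\sum_jU_ju_j\Big\|^2\le\sum_j\abs{u_j}_j^2 .
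\end{equation}

\subsection{Threshold rules and estimators}
\begin{definition}[Threshold rule]\label{def:rule}
A \emph{threshold rule} is a function $\eta(y)=y-\rho(y)$, where $\rho$ is odd, $\rho(y)=y$ on $[0,1]$, and $\rho$ is nonnegative and nonincreasing on $[1,\infty)$. It is \emph{regular} if $\rho$ is Lipschitz and $\abs{\rho'(y)}\le C/(1+y^2)$ almost everywhere.
\end{definition}
For $y>1$, the choices $\rho(y)=1$, $(2-y)_+$ and $1/y$ give soft thresholding, firm thresholding [GB97] and the garrote. All three are regular. The choice $\rho(y)=0$ gives hard thresholding. Every rule is nondecreasing and satisfies $\abs\rho\le1$ and $\abs{\eta(y)}\le\abs y\mathbf 1_{\abs y>1}$.

Set $\eta_\lambda(y)=\lambda\eta(y/\lambda)$, with $\eta_0(y)=y$ and $\eta_\infty=0$, and set $\rho_\lambda(y)=y-\eta_\lambda(y)$. A \emph{threshold sequence} $\bl=(\lambda_j)$ has entries in $[0,\infty]$, all but finitely many equal to $\infty$. It defines
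\begin{align*}
\hat f_{\beta,\bl}&=Y(1)+\sum_j\sum_{b\in\D_j^\beta}\eta_{\lambda_j}\big(Y(\psi_{j,b})\big)\psi_{j,b},\\
\bar f_{\bl}&=\int_0^1\hat f_{\beta,\bl}\,d\beta=Y(1)+\sum_jU_j\big[\eta_{\lambda_j}\big(Y(\psi_{j,\cdot})\big)\big].
\end{align*}
Since $b\mapsto\psi_{j,b}$ is continuous in $L^2$, we may use jointly measurable versions of $Y(\psi_{j,b})$.

Choose a finest level $J=J(n)$ with
\begin{equation}\label{eq:J}
\max\big(n,n^{1/(2s')}\big)\le2^J\le n^A
\end{equation}
for some fixed $A$. The usual choice $2^J\asymp n$ is allowed when $s'\ge1/2$. Put $\lambda_U=\eps\sqrt{2\log 2^J}$. We write $\bar f_{j_0,\lambda}$ for the estimator with thresholds $0$ for $j<j_0$, $\lambda$ for $j_0\le j<J$, and $\infty$ for $j\ge J$. The estimators $\bar f_\lambda$ and $\hat f_{\beta,\lambda}$ of the introduction have $j_0=0$.

\subsection{Besov balls}
Fix an integer $R\ge\max(s,2N)+2$. Let $B$ be the cardinal B-spline of degree $R-1$, supported in $[0,R]$. The \emph{atom} $B_{k,i}$, $0\le i<2^k$, is the periodization of $2^{k/2}B(2^k\cdot-i)$. A \emph{layer} is a sum $f_k=\sum_i\theta_{k,i}B_{k,i}$.

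\begin{definition}[Besov ball]
The set $\B^s_p$ consists of the sums $f=\sum_{k\ge0}f_k$ with $\norm{\theta_k}_{\ell^p}\le2^{-k(s+1/2-1/p)}$ for every $k$.
\end{definition}
This is the standard spline description of $B^s_{p,\infty}$ [DP88]; only the definition is used below. By H\"older's inequality, $\B^s_\infty\subset\B^s_p\subset\B^s_{\bar p}$. In particular $\norm{\theta_k}_{\ell^2}\le\norm{\theta_k}_{\ell^{\bar p}}\le2^{-ks'}$, and the series converges in $L^2$.

\paragraph{Constants.} The positive constants $c,C$ and those implicit in $\asymp$ may depend on $\psi,\eta,s,p,R,A$, but not on $n,\beta,f$, the level or the thresholds. Statements about risks are made for sufficiently large $n$.

\subsection{Structural facts}
\begin{lemma}[One layer]\label{lem:layer}
Let $f_k$ be a layer with coefficients $\theta$, and let $v=2^{j-k}$. Then
\[
\abs{c_jf_k}_j\le C\min(1,v^{-N})\norm\theta_{\ell^2},\qquad
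\norm{U_jc_jf_k}\le C\min(1,v^{-2N})\norm\theta_{\ell^2}.
\]
If $k\le j$, then also
\[
\norm{c_jf_k}_\infty\le Cv^{-N-1/2}\norm\theta_{\ell^\infty},\qquad
h\abs{(c_jf_k)'}_j\le Cv^{-N-1}\norm\theta_{\ell^2}.
\]
\end{lemma}
\begin{proof}
The atoms of a layer have bounded overlap. Hence, for $0\le m\le2N$,
\[
\norm{f_k^{(m)}}\le C2^{km}\norm\theta_{\ell^2},\qquad
\norm{f_k^{(m)}}_\infty\le C2^{k(m+1/2)}\norm\theta_{\ell^\infty}.
\]
The case $m=0$ and \eqref{eq:frame} give the bounds with $1$ in place of the minimum. The vanishing moments give $\psi=\Psi^{(N)}$ with $\Psi$ bounded and supported in $[-L,L]$. Integration by parts yields
\[
c_jf_k(b)=(-1)^Nh^{N+1/2}\int f_k^{(N)}(b+hz)\Psi(z)\,dz,\qquad
\norm{U_ju}\le Ch^N\abs{u^{(N)}}_j .
\]
Differentiate the first formula $0$, $1$ or $N$ times to obtain the other bounds.
\end{proof}

Summing the second bound over $k$ and $j$ gives the linear estimate
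\begin{equation}\label{eq:lin}
\sum_{j\ge j_0}\norm{U_jc_jf}\le C
\begin{cases}2^{-j_0\min(s',2N)},&s'\ne2N,\\(1+j_0)2^{-2Nj_0},&s'=2N,\end{cases}
\qquad f\in\B^s_p .
\end{equation}
By \eqref{eq:J}, the right side is at most $C\eps$ for $j_0=J$.

\begin{lemma}[A constant wavelet transform]\label{lem:flat}
Let $Q=[-\frac18,\frac18]$. There is $c_0>0$ with the following property. If $Lh\le\frac18$ and $\abs t\le c_0h^{N+1/2}$, then some $f\in\B^s_\infty$ satisfies $c_jf=t$ on $Q$.
\end{lemma}
\begin{proof}
B-splines reproduce polynomials of degree less than $R$. Hence a layer $f_*$ at a fixed, sufficiently fine level equals $x^N$ on $[-\frac14,\frac14]$. On $Q$ we have $c_jf_*=h^{N+1/2}\int z^N\psi$. All sufficiently small multiples of $f_*$ lie in $\B^s_\infty$.
\end{proof}

Let $j(t)$ be the largest $j$ with $c_0h^{N+1/2}\ge t$. There is a constant $t_0>0$ such that, for $\eps\le t\le t_0$, this level satisfies
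\begin{equation}\label{eq:jt}
Lh\le\tfrac18,\qquad h\asymp t^\gamma,\qquad j(t)<J .
\end{equation}
The last inequality holds because $\eps^{-\gamma}=o(n)$.

\section{Saturation on a single lattice}\label{sec:single}

The following saturation bound is standard. We include the proof because it is the benchmark for all later results.

\begin{proposition}[One lattice]\label{prop:single}
Fix $\beta$.
\begin{enumerate}[label=(\alph*),nosep]
\item If $\ip{\hat f}{\psi_{j,b}}$ is a function of $Y(\psi_{j,b})$ for each $j$ and each $b\in\D_j^\beta$, then $\Risk(\hat f)\ge c\,r_n(N)$.
\item For every threshold rule and $\eps\le\lambda\le t_0$, we have $\Risk(\hat f_{\beta,\lambda})\ge c\lambda^{2-\gamma}$.
\end{enumerate}
\end{proposition}
\begin{proof}
(a) Take $j=j(\eps)$ and $f$ with $c_jf=\eps$ on $Q$. At least $c/h$ points of $\D_j^\beta$ lie in $Q$. For any measurable $\delta$,
\[
\E(\delta(\eps+\eps Z)-\eps)^2+\E(\delta(-\eps+\eps Z)+\eps)^2
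\ge2\eps^2\int\min\big(\varphi(z-1),\varphi(z+1)\big)\,dz .
\]
The risks at $f$ and $-f$ therefore add up to at least $c\eps^2/h\asymp\eps^{2-\gamma}=r_n(N)$.

(b) Take $j=j(\lambda)$ and $c_jf=\lambda/2$ on $Q$. Each of these coefficients is set to zero with probability at least $\mathbb P(\abs Z\le\frac12)$. The risk is at least $c\lambda^2/h$.
\end{proof}

\section{Upper bounds for the lattice average}\label{sec:upper}

In this section the rule is regular and $f\in\B^s_p$. Since $\B^s_p\subset\B^s_{\bar p}$, we assume $p\le2$. Let $T_{j_0,\lambda}f$ be the value of $\bar f_{j_0,\lambda}$ on noiseless data. By \eqref{eq:frame} and \eqref{eq:lin},
\begin{equation}\label{eq:bias}
\norm{f-T_{j_0,\lambda}f}\le\sum_{j\ge j_0}\norm{U_j\rho_\lambda(c_jf)}+C\eps .
\end{equation}

\subsection{Cancellation at one level}
\begin{lemma}[Averaged shrinkage of a spline]\label{lem:key}
Let $0<\lambda<\infty$ and $f=g+r+w$. Suppose that $g$ is a linear combination of $M\ge0$ atoms from any layers, that $r\in C^1$, and that $\norm{c_jr}_\infty\le K\lambda$. Then
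\[
\norm{U_j\rho_\lambda(c_jf)}\le C_K\Big(\lambda\sqrt M+h\abs{(c_jr)'}_j+\abs{c_jw}_j\Big).
\]
\end{lemma}
\noindent Neither the coefficients nor the scales of the atoms in $g$ enter the bound.
\begin{proof}
The function $\rho_\lambda$ is Lipschitz uniformly in $\lambda$, and $\norm{U_ju}\le\abs u_j$. Removing $w$ therefore changes the left side by at most $C\abs{c_jw}_j$. Put $u=\rho_\lambda(c_jg+c_jr)$ and $\Delta_tu=u(\cdot-t)-u$. Since $\int\psi=0$, we have $U_ju=h^{-1/2}\int(\Delta_{hz}u)\,\psi(z)\,dz$, so
\begin{equation}\label{eq:cancel}
\norm{U_ju}\le C\sup_{\abs t\le Lh}\abs{\Delta_tu}_j .
\end{equation}
For $\abs a\le K$, regularity gives $\abs{\rho'(y+a)}\le C_K/(1+y^2)$, and thus
\[
\abs{\rho(y+a)-\rho(y'+a)}\le C_K\abs{\arctan y-\arctan y'} .
\]
With $G=\lambda\arctan(c_jg/\lambda)$, changing the two summands of $c_jg+c_jr$ one at a time gives
\[
\abs{\Delta_tu}\le C_K\abs{\Delta_tG}+C\abs{\Delta_tc_jr}.
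\]
For $\abs t\le Lh$, the last term satisfies $\abs{\Delta_tc_jr}_j\le Lh\abs{(c_jr)'}_j$.

It remains to bound $\Delta_tG$. We may assume $M\ge1$. The spline $g$ has at most $(R+1)M$ knots. Let $E$ be their closed $Lh$-neighbourhood. Then $\abs E\le CMh$, and $E^c$ consists of at most $CM$ arcs. On each arc $c_jg$ is a polynomial of degree less than $R$, so $G$ has at most $R$ monotone pieces there. Also $\abs G\le2\lambda$. Hence $G_0=G\mathbf 1_{E^c}$ has total variation at most $CM\lambda$, and
\[
\norm{\Delta_tG_0}^2\le4\lambda\norm{\Delta_tG_0}_1\le CM\lambda^2\abs t,\qquad
\norm{G-G_0}^2\le CM\lambda^2h .
\]
Thus $\abs{\Delta_tG}_j\le C\lambda\sqrt M$ for $\abs t\le Lh$. Insert these bounds in \eqref{eq:cancel}.
\end{proof}

\subsection{Summation over levels}
We repeatedly use the following inequalities, valid for $p\le2$ and $t>0$:
\begin{equation}\label{eq:split}
\#\{i:\abs{\theta_{k,i}}>t\}\le m_k(t),\qquad
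\sum_{i:\,\abs{\theta_{k,i}}\le t}\theta_{k,i}^2\le t^2m_k(t),\qquad
m_k(t):=\min\big(2^k,(2^{-ks'}/t)^p\big).
\end{equation}

\begin{proposition}[The bias does not saturate]\label{prop:bias}
For $0<\lambda\le1$,
\[
\sum_{j\ge0}\norm{U_j\rho_\lambda(c_jf)}\le C\lambda^{2s/(2s+1)}.
\]
\end{proposition}
\noindent The exponent does not involve $N$. On one lattice it would be at most $2N/(2N+1)$.
\begin{proof}
Let $\ell=\lambda^{2/(2s+1)}$, so that the desired bound is $C\lambda\ell^{-1/2}$. Since $\abs{\rho_\lambda}\le\lambda$, the $j$-th term is at most $\lambda2^{j/2}$. This handles the levels with $2^j\ell\le1$.

Fix a level with $2^j\ell>1$, and put $\mu_{jk}=\min(1,2^{-N(j-k)})$. Let $g$ collect the terms with $\abs{\theta_{k,i}}>\lambda/\mu_{jk}$. There are finitely many. Take $r=0$ and $w=f-g$. Lemma~\ref{lem:layer}, Lemma~\ref{lem:key} and \eqref{eq:split} give
\[
\norm{U_j\rho_\lambda(c_jf)}\le C\lambda\sum_{k\ge0}m_k(\lambda/\mu_{jk})^{1/2}.
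\]
Write $x_k=2^k\ell$. Because $\lambda^p=\ell^{\,s'p+1}$,
\[
m_k(\lambda/\mu_{jk})=\ell^{-1}\min\big(x_k,\ \mu_{jk}^px_k^{-s'p}\big)
\le\ell^{-1}\mu_{jk}^{2\delta}\min(x_k,x_k^{-1})^{2\delta}
\]
for a sufficiently small $\delta>0$. For $x_k\ge1$, this follows from the second entry of the minimum. For $x_k<1$, bound the minimum by the geometric mean that gives the second entry weight $1/(2+2s'p)$.

For fixed $k$, at most $1+\log_2^+x_k$ of the levels under consideration satisfy $j\le k$, and $\mu_{jk}$ decays geometrically for $j>k$. These levels therefore contribute at most
\[
C\lambda\ell^{-1/2}\sum_k(1+\log_2^+x_k)\min(x_k,x_k^{-1})^\delta\le C\lambda\ell^{-1/2}.\qedhere
\]
\end{proof}

When the coarse levels are kept intact, we need a sharper estimate on the fine ones.

\begin{proposition}[Bias at a fine level]\label{prop:fine}
If $p(s-N)<1$, then for all $j\ge0$ and $0<\lambda<\infty$,
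\[
\norm{U_j\rho_\lambda(c_jf)}^2\le C\lambda^{2-p}h^{s'p}.
\]
\end{proposition}
\begin{proof}
The hypothesis is equivalent to $s'<N+\frac12$. Choose $a$ with $s'<a<N+\frac12$. Put $X=(h^{s'}/\lambda)^p$ and $v_k=2^{j-k}$, and define
\[
t_k=\lambda v_k^a\quad(k<j),\qquad t_k=\lambda\quad(k\ge j).
\]
Then
\[
m_k(t_k)\le Xv_k^{-(a-s')p}\quad(k<j),\qquad m_k(t_k)\le Xv_k^{s'p}\quad(k\ge j).
\]
Both bounds decay geometrically in $\abs{k-j}$. Let $g$ collect all terms with $\abs{\theta_{k,i}}>t_k$. It has $M\le CX$ atoms. Let $r$ collect the remaining terms with $k<j$, and $w$ the remaining terms with $k\ge j$. Lemma~\ref{lem:layer} and \eqref{eq:split} give
\begin{align*}
\norm{c_jr}_\infty&\le C\lambda\sum_{k<j}v_k^{a-N-1/2}\le C\lambda,\\
h\abs{(c_jr)'}_j&\le C\lambda\sum_{k<j}v_k^{a-N-1}m_k(t_k)^{1/2}\le C\lambda\sqrt X,\\
\abs{c_jw}_j&\le C\lambda\sum_{k\ge j}m_k(t_k)^{1/2}\le C\lambda\sqrt X .
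\end{align*}
Lemma~\ref{lem:key} now bounds the squared norm by $C\lambda^2X$.
\end{proof}

\subsection{The noise}
\begin{lemma}[Number of large coefficients]\label{lem:count}
For $t>0$,
\[
\sum_{j\ge0}2^j\,\big|\{b:\abs{c_jf(b)}>t\}\big|\le Ct^{-\gamma}.
\]
\end{lemma}
\begin{proof}
Choose $q\in[p,2]$ such that $\kappa=N+\frac12-\frac1q$ lies in $(0,s')$. If $p>\gamma$, we may take $q=p$. Otherwise we take $q$ slightly larger than $\gamma$.

Let $I_k(b)$ be the set of $i$ for which the support of $B_{k,i}$ meets $[b-Lh,b+Lh]$. Only these atoms contribute to $c_jf_k(b)$. A given $i$ belongs to $I_k(b)$ on a set of measure at most $C\max(h,2^{-k})$. Use Lemma~\ref{lem:layer} for $k\le j$, and Cauchy--Schwarz for $k>j$, to get
\[
\abs{c_jf_k(b)}\le C\min\big(1,(2^kh)^{N+1/2}\big)\Big(\sum_{i\in I_k(b)}\abs{\theta_{k,i}}^q\Big)^{1/q}.
\]
Integration gives
\[
\Big(h^{-1}\int\abs{c_jf_k}^q\Big)^{1/q}\le C\min\big(1,(2^kh)^\kappa\big)2^{-ks'}\le Ch^\kappa2^{-k(s'-\kappa)}.
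\]
Summing over $k$, with $q$-th powers if $q<1$, we find $h^{-1}\int\abs{c_jf}^q\le Ch^{\kappa q}$. By Chebyshev's inequality, level $j$ contributes at most $\min(h^{-1},Ch^{\kappa q}t^{-q})$. Split the sum over $j$ at $h=t^\gamma$.
\end{proof}

\begin{proposition}[Stochastic error]\label{prop:noise}
For $\lambda_U\le\lambda\le\infty$ and $0\le j_0\le J$,
\[
\E\norm{\bar f_{j_0,\lambda}-T_{j_0,\lambda}f}^2\le C\eps^2\big(2^{j_0}+\lambda^{-\gamma}\big).
\]
\end{proposition}
\begin{proof}
By \eqref{eq:frame}, the left side is at most
\[
\eps^22^{j_0}+\sum_{j_0\le j<J}2^j\int D(c_jf(b))\,db,\qquad
D(y)=\E\abs{\eta_\lambda(y+\eps Z)-\eta_\lambda(y)}^2.
\]
This settles $\lambda=\infty$. Otherwise let $\tau=\lambda/\eps\ge1$. The Lipschitz property gives $D\le C\eps^2$. For $\abs y\le\lambda$, it gives
\[
D(y)\le C\eps^2\,\E\big(\abs Z-(\lambda-\abs y)/\eps\big)_+^2\le C\eps^2e^{-(\lambda-\abs y)^2/(2\eps^2)}.
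\]
By Lemma~\ref{lem:count}, the coefficients of modulus above $\lambda/2$ contribute at most $C\eps^2\lambda^{-\gamma}$. Those with modulus in $(\eps/\tau,\lambda/2]$ contribute at most
\[
C\eps^2e^{-\tau^2/8}(\eps/\tau)^{-\gamma}=C\eps^2\lambda^{-\gamma}\tau^{2\gamma}e^{-\tau^2/8}\le C\eps^2\lambda^{-\gamma}.
\]
For all other coefficients, $D\le C\eps^2e^{-(\tau-1/\tau)^2/2}\le C\eps^22^{-J}$. They contribute at most $C\eps^2$.
\end{proof}

\section{Lower bounds for the lattice average}\label{sec:lower}

Here the threshold rule and the sequence $\bl$ are arbitrary, and $\bar f=\bar f_{\bl}$. Different levels of $\bar f$ are not orthogonal, so we use positivity to isolate one of them. Define
\begin{equation}\label{eq:q}
q_\lambda(y)=\E\big[Z\,\eta_\lambda(y+\eps Z)\big]=\int_\R\varphi\Big(\frac{x-y}\eps\Big)\,d\eta_\lambda(x)\ge0 .
\end{equation}
The second expression follows by integration by parts.

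\subsection{The variance}
\begin{lemma}[First-order variance]\label{lem:varlow}
If $Lh\le\frac18$ and $c_jf=t$ on $Q$, then
\[
\E\norm{\bar f-\E\bar f}^2\ge c\,h^{-1}q_{\lambda_j}(t)^2 .
\]
In particular, if $Lh\le\frac18$ and $\lambda_j\le c_0h^{N+1/2}$, then $\Risk(\bar f)\ge c\eps^2/h$.
\end{lemma}
\begin{proof}
For $g\in L^2$, Gaussian regression of $W(g)$ on $W(\psi_{k,b})$ gives $\E[W(g)\bar f]=Sg$, where
\[
Sg=\eps\ip g1+\sum_k2^k\int q_{\lambda_k}(c_kf(b))\,\ip g{\psi_{k,b}}\,\psi_{k,b}\,db .
\]
The sum is finite. If $(g_m)$ is an orthonormal basis, the variables $W(g_m)$ are centred and orthonormal. Bessel's inequality therefore gives
\[
\E\norm{\bar f-\E\bar f}^2\ge\sum_m\norm{Sg_m}^2=\norm S_{\rm HS}^2 .
\]
The Hilbert--Schmidt inner product of $u\otimes u$ and $u'\otimes u'$ is $\ip u{u'}^2$. Every term in the expansion of $\norm S_{\rm HS}^2$ is thus nonnegative, and
\[
\norm S_{\rm HS}^2\ge h^{-2}q_{\lambda_j}(t)^2\iint_{Q\times Q}\ip{\psi_{j,b}}{\psi_{j,b'}}^2\,db\,db' .
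\]
The autocorrelation of $\psi$ is continuous, so the inner product is at least $\frac12$ for $\abs{b-b'}\le ch$. This proves the first claim.

For the second, apply Lemma~\ref{lem:flat} with $t=c_0h^{N+1/2}\ge\lambda_j$. Since $d\eta_{\lambda_j}\ge dx$ on $(\lambda_j,\infty)$, formula \eqref{eq:q} gives $q_{\lambda_j}(t)\ge\eps/2$.
\end{proof}

\subsection{The bias}
\begin{lemma}[Discarded energy]\label{lem:biaslow}
For every $f\in L^2$,
\[
\norm{f-\E\bar f}\,\norm f\ge\frac12\sum_{j:\,\lambda_j\ge6\eps}2^j\int_{\{\abs{c_jf}\le\lambda_j/2\}}(c_jf)^2 .
\]
\end{lemma}
\begin{proof}
Let $\bar\rho_j(y)=\E\rho_{\lambda_j}(y+\eps Z)$. By \eqref{eq:frame},
\[
\ip{f-\E\bar f}f=\sum_j2^j\int c_jf\cdot\bar\rho_j(c_jf).
\]
The function $\bar\rho_j$ is odd. It is nonnegative on $[0,\infty)$, because $\rho_{\lambda_j}(x)\ge0$ and $\varphi((x-y)/\eps)\ge\varphi((x+y)/\eps)$ for $x,y\ge0$. All integrands are therefore nonnegative.

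Suppose $\lambda_j\ge6\eps$ and $\abs y\le\lambda_j/2$. If $\eta_{\lambda_j}(y+\eps Z)\ne0$, then $\eps\abs Z\ge\lambda_j/2\ge\abs y$. Hence
\[
q_{\lambda_j}(y)\le2\eps\,\E\big[Z^2\mathbf 1_{\abs Z\ge3}\big]\le\eps/2 .
\]
It follows that $\bar\rho_j'=1-q_{\lambda_j}/\eps\ge\frac12$ on this interval, and so $y\bar\rho_j(y)\ge y^2/2$ there. Cauchy--Schwarz completes the proof.
\end{proof}

\begin{corollary}[An oscillation below the threshold]\label{cor:osc}
If $\lambda\ge6\eps$, then $\Risk(\bar f_\lambda)\ge c\min(\lambda,1)^{4s/(2s+1)}$.
\end{corollary}
\begin{proof}
The spline $F(x)=\sum_{i\in\Z}(-1)^iB(x-i)$ is nonzero, has period $2$ and has mean zero. For $m\ge0$, the function $f(x)=2^{-(m+1)s}F(2^{m+1}x)$ lies in $\B^s_\infty$, and $\norm f\asymp2^{-ms}$.

The Fourier transform $\int\psi(z)e^{-2\pi i\xi z}dz$ vanishes for $\xi\in2\Z$, since the high-pass filter is periodic and vanishes at $0$. All frequencies of $f$ are multiples of $2^m$, so $c_jf=0$ for $j<m$. For $j\ge m$ we have $\abs{c_jf}\le C2^{-m(s+1/2)}$. Take the least $m$ for which this bound is at most $\lambda/2$. Lemma~\ref{lem:biaslow} and \eqref{eq:frame} give
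\[
\norm{f-\E\bar f_\lambda}\ge\tfrac12\norm f\ge c\min(\lambda,1)^{2s/(2s+1)}.\qedhere
\]
\end{proof}

\section{Exact rates}\label{sec:rates}

\subsection{One threshold}
\begin{proof}[Proof of Theorem~\ref{mt:A}]
For $\lambda_U\le\lambda\le1$, the upper bound follows from \eqref{eq:bias} and Propositions~\ref{prop:bias} and~\ref{prop:noise}.

For the lower bound, Lemma~\ref{lem:varlow} at level $j(\max(\lambda,\eps))$ and \eqref{eq:jt} give
\begin{equation}\label{eq:varone}
\Risk(\bar f_\lambda)\ge c\eps^2\max(\lambda,\eps)^{-\gamma}\qquad(0\le\lambda\le t_0).
\end{equation}
For $\lambda\ge t_0$, Corollary~\ref{cor:osc} bounds the risk below by a constant. Combining that corollary with \eqref{eq:varone} proves the asserted lower bound for all $6\eps\le\lambda\le1$. For $\lambda<6\eps$, inequality \eqref{eq:varone} gives $c\,r_n(N)$.

To optimize, put $x=\lambda^\gamma$. Since $\sigma_1=s(2N+1)/(2s+1)$,
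\[
\lambda^{4s/(2s+1)}+\eps^2\lambda^{-\gamma}=x^{2\sigma_1}+\eps^2/x .
\]
The minimum has order $r_n(\sigma_1)$ and occurs at $\lambda\asymp\eps^{(2N+1)/(2\sigma_1+1)}$. As $\sigma_1>N$, this value lies in $[\lambda_U,1]$.
\end{proof}

\begin{corollary}[Universal threshold]\label{cor:univ}
For a regular rule and every $\beta$,
\[
\Risk(\bar f_{\lambda_U})\asymp r_n(N)(\log n)^{-1/(2N+1)},\qquad
\Risk(\hat f_{\beta,\lambda_U})\ge c\,(\log n)\,\Risk(\bar f_{\lambda_U}).
\]
\end{corollary}
\begin{proof}
At $\lambda_U$ the second term of Theorem~\ref{mt:A} dominates, because $s>N$. Compare it with Proposition~\ref{prop:single}(b).
\end{proof}

\subsection{Discontinuous rules}
\begin{proof}[Proof of Theorem~\ref{mt:B}]
Let $\eta$ jump by $\alpha>0$ at $y_0\ge1$. Inequality \eqref{eq:varone} and Corollary~\ref{cor:osc} hold for every rule. They cover $\lambda<6\eps$ and $\lambda>t_0/y_0$, respectively. In the remaining range, take $j=j(y_0\lambda)$ and choose $f$ with $c_jf=y_0\lambda$ on $Q$. The atom of $d\eta_\lambda$ at $y_0\lambda$ gives $q_\lambda(y_0\lambda)\ge\alpha\lambda\varphi(0)$. By Lemma~\ref{lem:varlow},
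\[
\Risk(\bar f_\lambda)\ge c\lambda^2/h\ge c\lambda^{2-\gamma}\ge c\,r_n(N).\qedhere
\]
\end{proof}

\begin{remark}[Averaging over thresholds]
Averaging hard thresholding over thresholds uniform in $[\lambda,2\lambda]$ gives the regular rule with $\rho(y)=y(2-y)_+$ for $y\ge1$. With this second average, hard thresholding attains the rate in Theorem~\ref{mt:A}.
\end{remark}

\subsection{Level-dependent thresholds}
\begin{proof}[Proof of Theorem~\ref{mt:C}]
Choose $j$ so that $h=2^{-j}$ satisfies $h^{2\sigma_*+1}\asymp\eps^2$. Then $j<J$ and
\[
h^{2\sigma_*}\asymp\eps^2/h\asymp r_n(\sigma_*).
\]
Since $\sigma_*>N$, the ratio $h^{N+1/2}/\eps$ grows like a positive power of $n$.

\emph{Upper bound.} If $\bar p(s-N)\ge1$, use $\bar f_{j,\infty}$. The claim, including the boundary case, follows from \eqref{eq:lin} and Proposition~\ref{prop:noise}.

Otherwise use $\bar f_{j,\lambda}$ with $\lambda=h^{N+1/2}\ge\lambda_U$. Then $\lambda^{-\gamma}=1/h$, so the stochastic error is at most $C\eps^2/h$. Apply Proposition~\ref{prop:fine} with exponent $\bar p$ and sum the geometric series in \eqref{eq:bias}. This gives
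\[
\norm{f-T_{j,\lambda}f}^2\le C\lambda^{2-\bar p}h^{s'\bar p}+C\eps^2
=Ch^{2N+\bar p(s-N)}+C\eps^2\le Ch^{2\sigma_*}.
\]

\emph{Lower bound.} Let $\bl$ be arbitrary and put $t=c_0h^{N+1/2}$. If $\lambda_j\le t$, Lemma~\ref{lem:varlow} gives the result. We may therefore assume $\lambda_j>t\ge6\eps$. We use two kinds of test function.

First choose $f\in\B^s_\infty$ with $c_jf=t/2$ on $Q$. As $\norm f\le C$, Lemma~\ref{lem:biaslow} gives $\norm{f-\E\bar f}\ge ct^2/h$. Hence
\begin{equation}\label{eq:4N}
\Risk(\bar f)\ge ch^{4N}.
\end{equation}

Next let $f=\theta\sum_{i\in I}B_{j,i}$, where $I$ has $M\ge1$ indices at mutual cyclic distance greater than $R+2L$. Such a set exists whenever $M\le c/h$. The function $c_jB_{j,i}$ is the periodization of $\Gamma(2^j\cdot-i)$, where $\Gamma(y)=\int B(y+z)\psi(z)\,dz$. It is bounded, and it is nonzero because its Fourier transform is a product of two nonzero entire functions. The atoms in $f$ have disjoint supports, as do their transforms. Thus
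\[
\norm{c_jf}_\infty\le C\theta,\qquad \abs{c_jf}_j^2\asymp\norm f^2\asymp M\theta^2.
\]
If $\theta\le c_1h^{N+1/2}$, with $c_1\le1$ sufficiently small, Lemma~\ref{lem:biaslow} shows that the squared bias is at least $cM\theta^2$. We choose the parameters as follows:
\[
\begin{array}{llll}
\text{range}&\theta&M&\text{order of }M\theta^2\\[3pt]
p<2,\ p(s-N)<1\quad&c_1h^{N+1/2}\quad&\lfloor h^{p(s-N)-1}\rfloor\quad&h^{2N+p(s-N)}\\[2pt]
p<2,\ p(s-N)\ge1&c_1h^{s'}&1&h^{2s'}\\[2pt]
p\ge2&c_1h^{s+1/2}&\lfloor c/h\rfloor&h^{2s}
\end{array}
\]
In each row $1\le M\le c/h$, $\theta\le c_1h^{N+1/2}$ and $\theta M^{1/p}\le h^{s+1/2-1/p}$. The last inequality says that $f\in\B^s_p$. Together with \eqref{eq:4N}, these bounds give $\Risk(\bar f)\ge ch^{2\sigma_*}$ in every case.
\end{proof}

\subsection{Adaptation and finitely many shifts}
\begin{corollary}[Adaptation]\label{cor:adapt}
Fix a regular rule and $J$. There is a randomized estimator, not depending on $s$ or $p$, that satisfies the upper bounds of Theorem~\ref{mt:C} for all parameters obeying \eqref{eq:par} and \eqref{eq:J}.
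\end{corollary}
\begin{proof}
We use the standard splitting of a Gaussian observation [Nem00]. With an independent copy $W'$ of $W$, the observations $Y^\pm=Y\pm\eps W'$ are independent and have noise level $\sqrt2\eps$. From $Y^+$ compute the $2J$ estimators
\[
\bar f_{j,\lambda},\qquad 0\le j<J,\quad\lambda\in\{2^{-j(N+1/2)},\infty\}.
\]
By the preceding proof, one of them, $g_*$, has the required risk. Select the candidate $\hat g$ that minimizes $\norm g^2-2Y^-(g)$. Then
\[
\norm{\hat g-f}^2\le\norm{g_*-f}^2+2\sqrt2\,\eps\zeta\norm{\hat g-g_*},
\]
where, given $Y^+$, the variable $\zeta$ is the maximum modulus of at most $2J$ standard normal variables. The last term is at most $\frac14\norm{\hat g-g_*}^2+8\eps^2\zeta^2$. Therefore
\[
\norm{\hat g-f}^2\le3\norm{g_*-f}^2+16\eps^2\zeta^2 .
\]
Finally, $\eps^2\E\zeta^2\le C\eps^2\log(2J)=o(r_n(\sigma_*))$.
\end{proof}

\begin{remark}[A bounded number of random shifts]
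For independent uniform shifts $\beta_1,\dots,\beta_K$,
\[
\E\Big\|\frac1K\sum_{i}\hat f_{\beta_i,\bl}-f\Big\|^2
=\Big(1-\frac1K\Big)\E\norm{\bar f_{\bl}-f}^2+\frac1K\int_0^1\E\norm{\hat f_{\beta,\bl}-f}^2\,d\beta .
\]
The pair $\pm f$ in Proposition~\ref{prop:single}(a) does not depend on $\beta$. The worst-case risk is thus at least $c\,r_n(N)/K$, and a polynomial gain requires polynomially many random shifts.
\end{remark}

\section{Discussion}\label{sec:disc}

\paragraph{Summary.}
Averaging over lattices changes the rate of wavelet thresholding when the smoothness exceeds the number of vanishing moments. For regular rules, the noiseless bias behaves as if the wavelet had arbitrarily many vanishing moments. The variance still depends on $N$, and their balance gives $\sigma_1$. Keeping the coarse levels raises the order to $\sigma_*$, which no other thresholds improve. For $s>N$, the minimax exponent is reached exactly when $p\ge2$ and $s\le2N$.

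\paragraph{Limitations.}
(1) The results concern periodic white noise in one dimension, $L^2$ loss and the continuous average over shifts. (2) They are worst-case statements. In particular, Theorem~\ref{mt:B} does not exclude a gain for hard thresholding at an individual signal, or with a growing number of unthresholded levels. (3) The power of the logarithm at $s'=2N$ is not determined. (4) We make no claim about the sample size at which the asymptotic gain becomes visible.

\paragraph{Further directions.}
In higher dimensions the wavelet transform changes sign along hypersurfaces. The count of knots in Lemma~\ref{lem:key} must then be replaced by an estimate of surface area, and further regimes may appear. It would also be useful to find the exact rate of hard thresholding with level-dependent thresholds when $p<2$ and $p(s-N)<1$.

\end{document}
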